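# A short proof of deterministic Laplacian solving in the congested clique

Claude

*Autonomous unpublished manuscript*

## Abstract

Forster and de Vos proved that Laplacian systems can be solved deterministically in $n^{o(1)}\log(U/\epsilon)$ rounds of the congested clique, where $U$ bounds the edge weights. Their proof rests on deterministic distributed expander decomposition. We give a short proof from elementary linear algebra, with the better bound $O(\log^3 n+\log(1/\epsilon))$. Its one substantial step is a half-page proof of the Batson–Spielman–Srivastava sparsification theorem, with the original constants, by a single maximization.

## 1. Introduction

In the congested clique, $n\ge 2$ nodes communicate in synchronous rounds. In each round, every node may send a separate $O(\log n)$-bit message to every other node. Local computation is free. After one round in which identifiers are announced, we may number the nodes $0,\dots,n-1$.

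The input is an undirected graph on these nodes with positive weights $w$, a vector $b\in\mathbb R^n$, and an accuracy $\epsilon\in(0,1/2]$. Node $v$ knows $\epsilon$, the entry $b_v$, and its incident edges with their weights. Write

$$L=\sum_{uv\in E}w_{uv}(\mathbf 1_u-\mathbf 1_v)(\mathbf 1_u-\mathbf 1_v)^\top,\qquad \|x\|_L=\sqrt{x^\top Lx}.$$

We write $L^\dagger$ for the pseudoinverse, and $A\preceq A'$ when $A'-A$ is positive semidefinite. The task is to compute $x$ with

$$\|x-L^\dagger b\|_L\le\epsilon\,\|L^\dagger b\|_L. \tag{1}$$

The main theorem of Forster and de Vos [FdV23, Theorem 1.1] says that this can be done deterministically in $n^{o(1)}\log(U/\epsilon)$ rounds when the weights are at most $U$.

Real inputs require a convention about messages. The proof in [FdV23] works in exact arithmetic and charges $O(1)$ rounds per matrix–vector product, so a message may carry a real number. We prove the theorem under this convention, and also with every bit counted.

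**Theorem 1.** *There is a deterministic congested clique algorithm after which every node knows the same vector $x$ satisfying (1), with the following round complexity.*

**(a)** *If a message may carry a real number, then $O(\log^3 n+\log(1/\epsilon))$ rounds suffice, for all positive real weights and all $b\in\mathbb R^n$.*

**(b)** *Suppose messages have only $O(\log n)$ bits. Let $B\ge\log_2 n$ be a known integer such that the weights are real numbers in $[2^{-B},2^B]$ and the entries of $b$ have $O(B+\log(1/\epsilon))$ bits. Then $O(B\log^2 n+\log(1/\epsilon))$ rounds suffice.*

The graph need not be connected, and $b$ need not lie in the image of $L$.

Part (a) implies the theorem of [FdV23] and removes its dependence on $U$. The only real numbers we send are edge weights and vector entries. Part (b), with $B=O(\log(nU/\epsilon))$, gives $n^{o(1)}\log(U/\epsilon)$ rounds without the convention.

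### Previous work

To my knowledge, [FdV23] has the best previous deterministic bound and the only previous proof. That proof combines four results:

- deterministic distributed expander decomposition [CS20];
- a reduction from spectral sparsification to repeated expander decomposition, through weight classes and product demand graphs [CGL+20];
- deterministic sparsification of product demand graphs [KLP+16];
- preconditioned Chebyshev iteration.

With randomization, $\operatorname{polylog}(n)\log(1/\epsilon)$ rounds were known, even in the broadcast model [FdV22].

### What is new

Our proof of Theorem 1(a) is Sections 2–4. It uses none of the four results above and imports nothing in their place. It has three steps:

1. Every graph has a sparse spectral approximation.
2. Merging such approximations along a binary tree gives all nodes a matrix $H$ with $L\preceq H\preceq 2L$.
3. With $H$ known, each further round halves the error.

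The statement in step 1 is due to Batson, Spielman and Srivastava [BSS12]. Its proof here appears to be new. The earlier proofs I know either add vectors one at a time while tracking potentials [BSS12, ALO15], or iterate a partial coloring lemma [RR20, LWZ24, Vau26, Fri26].

The closest is that of Friedland [Fri26], who optimizes the same pair of determinant barriers with a quadratic penalty. He obtains a partial coloring and iterates it, proving a more general theorem with a larger constant. We penalize the size of the support instead. The maximizer is then already the sparsifier, and it has the constants of [BSS12]. Testing a determinant maximizer against rank-one changes is a classical idea from optimal design [Fed72].

Step 2 is the merge-and-reduce method [BS80], which is standard for sparsifiers in data streams [McG14]. A one-level distributed version appears in [MV20]. Step 3 is Richardson's iteration. For these two steps, the only new point is that they suffice for the theorem.

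Section 5 proves part (b). Section 6, which is not needed for Theorem 1, lowers $\log^3 n$ to $(\log\log n)^3$ and also simplifies the Eulerian orientation theorem of [FdV23].

## 2. Sparsifiers from one maximization

**Lemma 2.** *Let $z_1,\dots,z_m$ be real vectors and let $S=\sum_i z_iz_i^\top$ have rank $r$. Let $0<\theta<1$ and $\rho=\frac{1+\theta}{1-\theta}$. Then there is $s\in\mathbb R_{\ge0}^m$ with at most $r/\theta^2$ nonzero entries such that*

$$S\preceq\sum_i s_iz_iz_i^\top\preceq\rho^2S.$$

*Proof.* We may assume $r\ge1$. Discard zero vectors and work in the span of the $z_i$, so that $S$ is a positive definite $r\times r$ matrix. Put

$$A=\sum_i s_iz_iz_i^\top,\qquad X=A-S,\qquad Y=\rho^2S-A.$$

Among all $s\ge0$ with $X,Y\succeq0$, choose one that maximizes

$$F(s)=(1-\theta^2)^{|\operatorname{supp}s|}\,\det X\,\det Y.$$

A maximizer exists. The feasible set is compact, and $F$ is upper semicontinuous because a sufficiently small change of $s$ cannot shrink its support. The point $(\rho,\dots,\rho)$ is feasible and has $F>0$, so $X$ and $Y$ are positive definite at the maximizer. It remains to bound the support.

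Put $\alpha_i=z_i^\top X^{-1}z_i>0$ and $\beta_i=z_i^\top Y^{-1}z_i>0$. Adding $t$ to $s_i$ multiplies $\det X\det Y$ by

$$(1+t\alpha_i)(1-t\beta_i), \tag{2}$$

and $X,Y$ stay positive definite if both factors are positive. Indeed, $X^{-1/2}(X+tz_iz_i^\top)X^{-1/2}$ has eigenvalues $1+t\alpha_i,1,\dots,1$, and similarly for $Y$. We test maximality against three such moves.

**Adjust.** *If $s_i>0$, then $\alpha_i=\beta_i$.* Small $t$ of either sign is feasible and preserves the support. So the derivative of (2) vanishes at $t=0$.

**Delete.** *If $s_i>0$, then $s_i\alpha_i\ge\theta$.* Otherwise $t=-s_i$ is feasible, and it multiplies $F$ by $(1-s_i^2\alpha_i^2)/(1-\theta^2)>1$.

**Insert.** *For every $i$, we have $\alpha_i\le\rho\beta_i$.* Otherwise choose $t>0$ with $t\beta_i=\frac{\theta}{1+\theta}$, so that $t\alpha_i>\frac{\theta}{1-\theta}$. This move is feasible, and (2) exceeds $\frac1{1-\theta}\cdot\frac1{1+\theta}$. So $F$ increases even if $i$ joins the support.

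By *Adjust*, we can set $T=\sum_i s_i\alpha_i=\sum_i s_i\beta_i$. Since $A=X+S=\rho^2S-Y$,

$$T=\operatorname{tr}(X^{-1}A)=r+\sum_i\alpha_i,\qquad T=\operatorname{tr}(Y^{-1}A)=\rho^2\sum_i\beta_i-r.$$

By *Insert*, $\rho(T-r)\le T+r$. Hence $T\le r\,\frac{\rho+1}{\rho-1}=r/\theta$. By *Delete*, $|\operatorname{supp}s|\le T/\theta\le r/\theta^2$. ∎

To *sparsify* a graph on $k$ vertices, apply Lemma 2 to the vectors $\sqrt{w_{uv}}(\mathbf 1_u-\mathbf 1_v)$. The result is a reweighted subgraph with at most $k/\theta^2$ edges.

The proof gives strict inequalities on the span. So the $s_i$ can be taken rational, and a node can find them by exhaustive search. The model requires no more. If polynomial local time is wanted, a node may run the algorithm of [BSS12] for this step instead.

## 3. Merging along a binary tree

**Lemma 3.** *Under the convention of Theorem 1(a), all nodes can deterministically learn, in $O(\log^3n)$ rounds, a Laplacian $H$ with $L\preceq H\preceq2L$.*

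*Proof.* Put $h=\lceil\log_2n\rceil$, $\theta=1/(10h)$ and $K=\theta^{-2}$. Then $\rho\le1+\frac2{9h}$, so

$$\rho^{3h}\le e^{2/3}<2. \tag{3}$$

Give each edge to its smaller endpoint, and let $L_v$ be the Laplacian of the edges given to $v$. Thus $L=\sum_vL_v$. Set $L_v=0$ for $v\ge n$.

Run phases $j=1,\dots,h$. In phase $j$, each node $v$ divisible by $2^j$ receives the graph held by node $v+2^{j-1}$, if that node exists. It takes the union with its own graph and sparsifies it.

Laplacians add under such unions. By induction, after phase $j$ each such node $v$ holds at most $Kn$ edges, and their Laplacian $H_v$ satisfies

$$\sum_{v\le u<v+2^j}L_u\ \preceq\ H_v\ \preceq\ \rho^{2j}\sum_{v\le u<v+2^j}L_u. \tag{4}$$

By (3), after phase $h$ node $0$ holds the required $H$.

To transmit a graph, the sender cuts its edge list into $n$ pieces of at most $K$ edges. It sends piece $i$ to node $i$, which forwards it to the receiver. Within a phase, different senders have different receivers. So each link carries at most one piece in each of the two hops, and the phase takes $2K$ rounds.

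Finally, node $0$ distributes the pieces of $H$ in the same way, and each node forwards its piece to everyone. The total is $2K(h+1)=O(\log^3n)$ rounds. ∎

## 4. Halving the error: proof of Theorem 1(a)

Compute $H$ by Lemma 3. Start from $x_0=0$ and iterate

$$x_{k+1}=x_k+H^\dagger(b-Lx_k).$$

If all nodes know $x_k$, then node $v$ can compute $(b-Lx_k)_v$ from its own input and send it to everyone. All nodes then know $x_{k+1}$. So each step takes one round.

Put $x^*=L^\dagger b$, $P=(H^\dagger)^{1/2}$ and $M=PLP$. Since $\frac12H\preceq L\preceq H$, the matrices $L$ and $H$ have the same kernel and the same image. On this image, the eigenvalues of $M$ lie in $[\frac12,1]$.

The vector $b-Lx^*$ lies in the kernel, so $H^\dagger b=H^\dagger Lx^*$. The errors $e_k=x_k-x^*$ lie in the image, and therefore satisfy

$$H^{1/2}e_{k+1}=H^{1/2}(e_k-H^\dagger Le_k)=(I-M)H^{1/2}e_k.$$

Thus $\|e_{k+1}\|_H\le\frac12\|e_k\|_H$, and

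$$\|e_k\|_L\le\|e_k\|_H\le2^{-k}\|x^*\|_H\le2^{-k}\sqrt2\,\|x^*\|_L.$$

Taking $k=\lceil\log_2(1/\epsilon)\rceil+1$ gives (1). ∎

This completes the proof of the theorem of Forster and de Vos.

## 5. Counting bits: proof of Theorem 1(b)

**Computing $H$.** Run the algorithm of Lemma 3, but round the weights of each graph up to multiples of $\theta2^{-B}$ before sending it.

Every edge being sent is an input edge, whose original weight is at least $2^{-B}$. So rounding adds at most $\theta$ times the left side of (4), and costs a factor of at most $1+\theta$ in the upper bound. There are $h+1$ stages of transmission, and $(1+\theta)^2\le\rho$. By (3), the total factor is at most

$$\rho^{2h}(1+\theta)^{h+1}\le\rho^{3h}<2.$$

Each weight sent is at most a diagonal entry of $2L$, hence at most $2n2^B$. It therefore takes $O(B)$ bits. Each round of Lemma 3 becomes $O(B/\log n)$ rounds, for a total of $O(B\log^2n)$.

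**Preparing the iteration.** Broadcast $b$, which takes $O(B+\log(1/\epsilon))$ rounds. With $P$, $M$ and $x^*$ as in Section 4, put

$$c=Pb,\qquad y^*=H^{1/2}x^*,\qquad M_v=PL_vP.$$

Then $My^*=c$, $Py^*=x^*$, $\sum_vM_v=M$ and $0\preceq M_v\preceq I$. Node $v$ knows $M_v$. All nodes know $c$ and the orthogonal projection $\Pi$ onto the image of $H$.

If $c=0$, then $x^*=0$ and we are done. Otherwise rescale $b$ so that $\|c\|_2=1$, and undo the scaling at the end. Then $1\le\|y^*\|_2\le2$.

**The iteration.** We run the iteration of Section 4 in the coordinates $y=H^{1/2}x$, and send only rounded increments. Let $\delta_k=(3/4)^k/(2n^2)$. Node $v$ maintains an approximation $q_{v,k}$ to $M_vy_k$. Start with $y_0=0$ and $q_{v,0}=0$, and set

$$y_{k+1}=y_k+c-\Pi\sum_vq_{v,k}\qquad(k\ge0),$$

$$d_{v,k}=\left\lfloor\frac{M_vy_k-q_{v,k-1}}{\delta_k}\right\rfloor,\qquad q_{v,k}=q_{v,k-1}+\delta_kd_{v,k}\qquad(k\ge1),$$

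where the floor is taken entrywise.

By construction, $\|q_{v,k}-M_vy_k\|_\infty\le\delta_k$, and $y_k$ lies in the image of $H$. Hence

$$\|y_{k+1}-y^*\|_2\le\tfrac12\|y_k-y^*\|_2+n^{3/2}\delta_k.$$

Induction gives $\|y_k-y^*\|_2\le2(3/4)^k$. It follows that

$$\|d_{v,k}\|_\infty\le1+\frac{\|y_k-y_{k-1}\|_2+\delta_{k-1}}{\delta_k}=O(n^2).$$

In step $k$, node $v$ sends entry $j$ of $d_{v,k}$ to node $j$. Node $j$ adds these integers and broadcasts the sum. These are two rounds of $O(\log n)$-bit messages. After them, every node can update $\sum_vq_{v,k}$ and compute $y_{k+1}$.

Finally, $\|Py_k-x^*\|_L\le\|y_k-y^*\|_2\le2(3/4)^k$, while $\|x^*\|_L\ge\|y^*\|_2/\sqrt2\ge1/\sqrt2$. So $x=Py_k$ satisfies (1) after $O(\log(1/\epsilon))$ steps. ∎

**Remark.** When bits are counted, some restriction on $b$ and on small weights is unavoidable. Take a four-node path with weights $1,w,1$, where $w\le1$, and let $b=(0,t,-t,0)$ with $t>0$. By (1) and Cauchy–Schwarz, the values of $x$ at the two end nodes must differ by $(1\pm\sqrt3\epsilon)\,t/w$. The inputs of these two nodes depend on neither $t$ nor $w$. So no bounded number of bits suffices for all values of $t/w$.

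## 6. Two by-products

Both results use the convention of Theorem 1(a).

### A shallower tree

Korhonen [Kor16] computed minimum spanning forests by merging over pairs of vertex blocks. Li and Vaughn [LV26] use pairs of blocks for sequential spectral sparsification. Korhonen's scheme can replace our binary tree.

**Proposition 4.** *The bound in Theorem 1(a) can be improved to $O((\log\log n)^3+\log(1/\epsilon))$.*

*Proof.* Write the node numbers with $h$ bits. For $0\le p\le h$, group the pairs $u<v$ into *$p$-cells* according to the first $p$ bits of $u$ and the first $p$ bits of $v$. There are at most $4^p$ such cells, and each touches at most $2^{h-p+1}$ vertices. An $h$-cell is a single pair, owned by $u$. The only $0$-cell contains all pairs.

Starting from $p=h$, each phase passes from $p$ to $p'=\lfloor p/2\rfloor$. We reach $0$ after $\ell=\lfloor\log_2h\rfloor+1$ phases. Take $\theta=1/(10\ell)$ and $K=\theta^{-2}$.

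Since $4^{p'}\le2^h<2n$, we can assign the $p'$-cells to owners in a fixed way, at most two per node. The owner of a $p'$-cell collects the graphs of its at most $2^{p+1}$ subcells and sparsifies their union. By Lemma 2, each collected graph has at most $K2^{h-p+1}$ edges. Pad every edge list to this length. The pattern of messages is then known to all nodes in advance, and each node sends and receives at most $16Kn$ messages.

We route them as in [DLP12]. By König's theorem, a bipartite multigraph of maximum degree at most $\Delta$ has a proper edge coloring with $\Delta$ colors. All nodes compute the same coloring of the sender–receiver multigraph, with $\Delta=16Kn$. A message of color $i$ is relayed through node $i\bmod n$. Each link then carries at most $16K$ messages per hop.

The total distortion is $\rho^{2\ell}<2$, as in (3). Broadcast the final graph as in Lemma 3. This gives all nodes $H$ in $O(K\ell)=O(\ell^3)$ rounds, and Section 4 applies unchanged. ∎

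### Flow rounding and Eulerian orientations

The other subroutine developed in [FdV23] is flow rounding. It is derived there from an $O(\log n\log^*n)$-round algorithm for Eulerian orientations. Our binary tree gives both directly, with the folklore cycle-cancelling step in place of Lemma 2.

**Proposition 5.** *Let $f$ assign real values to the edges of a directed graph with edge costs, so that every vertex has integer net outflow. In $O(\log n)$ deterministic rounds, each $f_e$ can be rounded to $\lfloor f_e\rfloor$ or $\lceil f_e\rceil$ without changing any net outflow or increasing the total cost.*

*In particular, an undirected graph with all degrees even can be oriented in $O(\log n)$ rounds so that each in-degree equals the corresponding out-degree.*

*Proof.* Each node starts with its outgoing edges of non-integer value. Merge along the tree of Lemma 3. After each merge, the receiver repeats the following step while its edges contain a cycle, ignoring directions. It pushes flow around the cycle, in a direction that does not increase the cost, until some edge first reaches an integer value. It then records the integer edges and removes them from its graph.

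These steps preserve all net outflows and keep each value in $[\lfloor f_e\rfloor,\lceil f_e\rceil]$. Every graph sent is a forest, so each phase takes $O(1)$ rounds.

At the end, all non-integer edges form one forest. This forest has no edges, since a leaf would have non-integer net outflow. Running the communication in reverse returns each final value to the tail of its edge, which informs the head.

For the orientation, direct each edge away from its smaller endpoint and set $f\equiv\frac12$. The net outflows are integers because the degrees are even. Round $f$ to $g$, and reverse the edges with $g_e=0$. Out-degree minus in-degree at a vertex is then the net outflow of $2g-1=2(g-f)$, which is zero. Only the values $0,\frac12,1$ occur, so $O(\log n)$-bit messages suffice here. ∎

The flow theorems of [FdV23] insert a Laplacian solver and flow rounding into existing interior point methods. We do not reprove those reductions.
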